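\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\def\R{\mathbb{R}}
\def\dbS{\mathbb{S}}
\def\dbA{\mathbb{A}}
\def\dbB{\mathbb{B}}
\def\dbE{\mathbb{E}}
\def\dbP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cW{\mathcal{W}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\th{\theta}
\def\z{\zeta}
\def\pa{\partial}
\def\1{\mathbf{1}}
\def\tr{\operatorname{tr}}

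\title{\bf Smooth approximation of viscosity solutions of nonconvex degenerate obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we show that one direction of diffusion is enough for the viscosity subsolutions of a fully nonlinear parabolic or elliptic equation to be limits of classical subsolutions. The generator need not be convex, no H\"ormander condition is imposed, and obstacles are allowed. Hence a viscosity solution lies between a polynomial subsolution and a polynomial supersolution which are arbitrarily close to each other. We deduce that degenerate games of control and stopping have a value in Markov feedback strategies. The condition on the diffusion is sharp: given a compact convex semialgebraic set of diffusion matrices, the approximation holds for all equations built on this set if and only if the union of the kernels of the matrices has empty interior.
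\end{abstract}

\section{Introduction}

Viscosity solutions \cite{CIL} give a meaning to the equations of stochastic control and games when the value function is not smooth. Many arguments still require a smooth function to which It\^o's formula can be applied, and one then looks for classical subsolutions and supersolutions close to the viscosity solution. For convex generators there are general tools. Mollification and Krylov's shaking of the coefficients \cite{Kr00} produce smooth supersolutions of Bellman equations. Richberg's technique \cite{Ri}, which glues local pieces by a regularized maximum, was extended to convex subequations by Harvey, Lawson and Pli\'s \cite{HLP}. These constructions average derivatives, which is why they need convexity. Without it, sup-convolution only gives semiconvex subsolutions, and Diederich and Forn\ae ss \cite{DF} showed, for $q$-convex functions, that corners cannot always be removed.

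The question is central for path-dependent PDEs. In \cite{ETZ2}, Ekren, Touzi and Zhang prove comparison by showing that the envelopes of piecewise smooth subsolutions and supersolutions agree. To do so they assume that the solutions of certain finite dimensional equations can be approximated by classical semisolutions. This leads them to require uniform ellipticity and, for Isaacs equations, dimension at most two. In \cite{E}, Ekren follows the same route for obstacle problems. He identifies the construction of smooth semisolutions as the main difficulty, and carries it out for convex, uniformly elliptic generators. The later comparison results \cite{RTZ,EZ,TZ} go around the question. For nonconvex, uniformly parabolic equations, the closest result is that of Dong and Krylov \cite{DK} and Krylov \cite{Kr13}, who construct approximating semisolutions with locally bounded second derivatives. One can mollify these and correct the error with a Pucci equation, but every step of this route relies on uniform ellipticity.

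Our objective is to answer the question for equations which are both nonconvex and degenerate. For an Isaacs equation, our hypothesis is that the kernels of the diffusion matrices lie in the zero set of one nonzero polynomial, whose coefficients may vary smoothly with $(t,x)$. It holds when a single coordinate is always subject to noise. It also holds in a game with smooth coefficients and finitely many actions, provided no pair of actions turns the noise off completely. We prove the following results.

\smallskip
\noindent$\bullet$ Under this hypothesis, every viscosity subsolution is, on compact sets, a limit of polynomial subsolutions, and the classical envelopes of the obstacle problem agree (Theorems \ref{main} and \ref{sandwich}). In particular the assumption of \cite{ETZ2} holds in every dimension. An equation with no diffusion at all satisfies the hypothesis after one dummy variable is added.

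\noindent$\bullet$ The associated games have a value in pure Markov feedback strategies. When the controls enter in a convex way, the feedbacks can be taken smooth (Theorem \ref{game}).

\noindent$\bullet$ If the kernels fill a set with nonempty interior, the approximation fails, and so do smooth feedbacks. For semialgebraic sets of matrices this gives a necessary and sufficient condition (Theorem \ref{sharp}).

\smallskip
The results on games should be compared with the deterministic theory, where continuous feedbacks are known not to suffice \cite{BS,KS}. For degenerate stochastic games, the nearly optimal strategies of \cite{FH,Si} use the state sampled on a time grid. Those of \cite{Kr19}, for nondegenerate games, use an auxiliary process. Ours depend only on the current time and state.

The proof of the approximation uses no regularity theory. We run Ishii's version of Perron's method \cite{Is} inside the class of smooth strict subsolutions; restricting the Perron family to suit an application is also the idea of \cite{Si}. The difficulty is that this class is not stable under maximum. The regularized maximum of two subsolutions may violate the equation along the set where they meet, and it gains nothing at the points where this set is tangent to the diffusion. We show that, after a generic perturbation, the whole set is covered by countably many other hypersurfaces, none of which is tangent to the diffusion. Small convex creases placed along them restore the inequality. The argument is qualitative and gives no bound on the derivatives of the approximations.

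Section 2 contains the notations and the assumptions. In section 3 we introduce thin sets and construct the creases. In section 4 we smooth the maximum of two subsolutions, and in section 5 we prove the approximation theorems. Section 6 treats games, and section 7 the sharpness of our hypothesis. Two proofs are postponed to the appendices.

\section{Notations}

We fix $d\ge1$, set $n:=d+1$, and write $\th=(t,x)\in\R\times\R^d=\R^n$. We denote by $\dbS^d$ the symmetric matrices, by $M^*$ the transpose of $M$, and we set $M:M'=\tr(MM')$. The gradient and the Hessian in $\th$ are $D$ and $D^2$, and those in $x$ are $\pa_x$ and $\pa_{xx}$.

\subsection{The generator}

Given $G:\R^n\times\R\times\R^d\times\dbS^d\to\R$, we define
\[
\cL v:=-\pa_tv-G(\th,v,\pa_xv,\pa_{xx}v).
\]
Our first assumption is the usual one of the comparison theory \cite[(3.14)]{CIL}.

\begin{assum}\label{standard}
(i) $G$ is continuous, and $G(\th,y,z,\g)$ is nonincreasing in $y$ and nondecreasing in $\g$.

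(ii) For every $R>0$ there is a modulus of continuity $\rho$ such that
\[
G(t,x,y,\lambda(x-x'),\g)-G(t,x',y,\lambda(x-x'),\g')\le\rho\big(\lambda|x-x'|^2+|x-x'|\big)
\]
whenever $|t|,|x|,|x'|,|y|\le R$, $\lambda\ge1$, and
\begin{equation}\label{matrix}
-3\lambda\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}\g&0\\0&-\g'\end{pmatrix}\le3\lambda\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
\end{assum}

We call \emph{symbol} a polynomial $q(\th,\z)$ in $\z\in\R^d$, with coefficients in $C^\infty(\R^n)$, such that $q(\th,\cdot)$ is a nonzero polynomial for every $\th$.

\begin{assum}\label{noise}
There is a symbol $q$ such that, whenever $q(\th,\z)\ne0$,
\[
\lim_{s\to\pm\infty}G(\th,y,z,\g+s\z\z^*)=\pm\infty\qquad\mbox{for all }(y,z,\g).
\]
\end{assum}

\begin{eg}\label{isaacs}
Let $\dbA,\dbB$ be compact metric spaces. Let $b,\sigma,f$ be bounded continuous functions of $(\th,\a,\b)\in\R^n\times\dbA\times\dbB$, with $b,\sigma$ uniformly Lipschitz in $x$ and $f$ uniformly continuous. Set $a:=\sigma\sigma^*$ and
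\begin{equation}\label{hamiltonian}
G(\th,z,\g):=\max_{\a\in\dbA}\min_{\b\in\dbB}\Big[\frac12a(\th,\a,\b):\g+b(\th,\a,\b)\cdot z+f(\th,\a,\b)\Big].
\end{equation}
Assumption \ref{standard} holds by \cite[Example 3.6]{CIL}. By compactness, Assumption \ref{noise} holds if for some symbol $q$
\begin{equation}\label{kernels}
q(\th,\z)\ne0\quad\Longrightarrow\quad a(\th,\a,\b)\z\ne0\ \mbox{ for all }(\a,\b).
\end{equation}
This covers the following cases.

(a) $a(\th,\a,\b)\ge e(\th)e(\th)^*$ for one smooth vector field $e$ without zeros. Take $q=e(\th)\cdot\z$.

(b) $\dbA,\dbB$ are finite, and each $a(\cdot,\a,\b)$ is smooth and nowhere equal to the zero matrix. Take $q=\prod_{\a,\b}\z^*a(\th,\a,\b)\z$.

Condition \eqref{kernels} is preserved when one adds state variables without diffusion. It is therefore suited to path-dependent problems whose data involve finitely many running integrals of the path.
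\end{eg}

\subsection{The obstacle problem}

Let $h\le H$ be continuous functions on $\R^n$. We also allow $h\equiv-\infty$ or $H\equiv+\infty$, which removes the corresponding obstacle. We study
\begin{equation}\label{obstacle}
\max\big\{\min\{\cL u,\,u-h\},\,u-H\big\}=0.
\end{equation}
Viscosity solutions are understood as in \cite{CIL}. Thus a continuous $u$ solves \eqref{obstacle} in an open set if $h\le u\le H$, $\cL u\le0$ on $\{u>h\}$, and $\cL u\ge0$ on $\{u<H\}$, the last two in the viscosity sense.

We use the semijets $J^{2,\pm}_K$ relative to a set $K$ and their closures $\overline J{}^{2,\pm}_K$, as defined in \cite[Section 2]{CIL}. We recall the theorem on sums \cite[Theorem 3.2]{CIL}.

\begin{lem}\label{sums}
Let $u$ and $-w$ be upper semicontinuous on compact sets $K_1,K\subset\R^n$ respectively. If $u(\th)-w(\th')-\frac\lambda2|\th-\th'|^2$ is maximal at $(\th,\th')\in K_1\times K$, there is a pair $M,M'\in\dbS^n$ satisfying \eqref{matrix} such that $(\lambda(\th-\th'),M)\in\overline J{}^{2,+}_{K_1}u(\th)$ and $(\lambda(\th-\th'),M')\in\overline J{}^{2,-}_Kw(\th')$.
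\end{lem}

\section{Thin sets}

In this section we fix a symbol $q$.

\begin{defn}
A subset of $\R^n$ is thin if it is covered by countably many sets of the form
\begin{equation}\label{piece}
\{\th:\ f(\th)=0,\ q(\th,\pa_xf(\th))\ne0\},\qquad f\in C^\infty(\R^n).
\end{equation}
\end{defn}

The points of a hypersurface $\{g=0\}$ where $q(\th,\pa_xg)=0$ cannot in general be removed by perturbing $g$. The next proposition says that they can be covered by other hypersurfaces.

\begin{prop}\label{generic}
Let $g\in C^\infty(\R^n)$. For Lebesgue almost every polynomial $P$ on $\R^n$ of degree at most $2n$, the set $\{g+P=0\}$ is thin.
\end{prop}

\begin{proof}
The proof is the subject of Appendix A.
\end{proof}

In the model case $q=\z_1$ the mechanism is simple. A generic $g$ vanishes to finite order in the variable $x_1$, so each of its zeros belongs to one of the sets $\{\pa_{x_1}^kg=0,\ \pa_{x_1}^{k+1}g\ne0\}$.

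The use of thin sets is that a small, almost convex function can have a very large Hessian on them.

\begin{lem}\label{crease}
Let $Z$ be compact and thin, and let $\d>0$. Let $\cW\subset\R^n\times\dbS^d$ be an open set such that

(i) if $(\th,\g)\in\cW$ and $\g'\ge\g$, then $(\th,\g')\in\cW$;

(ii) if $q(\th,\z)\ne0$, then $(\th,-\d I+s\z\z^*)\in\cW$ for some $s>0$.

\noindent Then there exists $\f\in C_c^\infty(\R^n)$ such that $(\th,\pa_{xx}\f(\th))\in\cW$ for all $\th\in Z$, and
\begin{equation}\label{small}
|\f|+|D\f|\le\d,\qquad\pa_{xx}\f\ge-\d I\qquad\mbox{on }\R^n.
\end{equation}
\end{lem}

\begin{proof}
The sets \eqref{piece} are $\sigma$-compact. Hence $Z\subset\bigcup_{j\ge1}Z_j$, where $Z_j$ is a compact subset of the set \eqref{piece} associated with some function $f_j$. Set $N_j:=\pa_xf_j(\pa_xf_j)^*$. The open sets $\{\th:(\th,-\d I+sN_j(\th))\in\cW\}$ increase with $s$ and cover $Z_j$. So one of them, with $s=s_j>0$, contains $Z_j$.

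Take a nonnegative $\chi_j\in C_c^\infty(\R^n)$ equal to $1$ on $Z_j$. For $c_j>0$ and $\eta_j\in(0,1]$, define
\[
\f_j:=c_j\chi_j\,m_j(f_j),\qquad m_j(s):=\sqrt{s^2+\eta_j^2}.
\]
We have $0\le m_j(s)\le|s|+1$, $|m_j'|\le1$, $m_j''\ge0$ and $m_j''(0)=1/\eta_j$. Therefore we can fix $c_j$ so small that, for every $\eta_j\in(0,1]$,
\[
|\f_j|+|D\f_j|\le2^{-j}\d,\qquad\pa_{xx}\f_j\ge-2^{-j}\d I+c_j\chi_jm_j''(f_j)N_j.
\]
We then choose $\eta_j$ with $c_j/\eta_j\ge s_j$. The open set
\[
U_j:=\big\{\th:\ \big(\th,-\d I+[c_j\chi_jm_j''(f_j)N_j](\th)\big)\in\cW\big\}
\]
contains $Z_j$. By compactness, $Z\subset U_1\cup\dots\cup U_J$ for some $J$. The function $\f:=\f_1+\dots+\f_J$ satisfies \eqref{small}, and $\pa_{xx}\f\ge-\d I+c_j\chi_jm_j''(f_j)N_j$ for each $j\le J$. We conclude by (i).
\end{proof}

\section{Maximum of two subsolutions}

In this section Assumptions \ref{standard}(i) and \ref{noise} hold, $h$ is real valued, and $\e>0$ is fixed. For $p=(p_0,z)\in\R\times\R^d$ we set
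\begin{equation}\label{F}
F(\th,y,p,\g):=\min\{-p_0-G(\th,y,z,\g),\ y-h(\th)\}-\e,
\end{equation}
and $F[v]:=F(\cdot,v,Dv,\pa_{xx}v)$. The function $F$ is continuous and nonincreasing in $\g$. Moreover $F(\th,y,p,\g+s\z\z^*)\to-\infty$ as $s\to+\infty$ when $q(\th,\z)\ne0$.

\begin{prop}\label{glue}
Let $K\subset\R^n$ be compact, let $B$ be a closed ball, and let $v_1,v_2\in C^\infty(\R^n)$ satisfy
\[
F[v_1]<0\mbox{ on }K,\qquad F[v_2]<0\mbox{ on }K\cap B,\qquad v_2<v_1\mbox{ on }K\cap\pa B.
\]
Let $\hat v:=\max\{v_1,v_2\}$ on $B$ and $\hat v:=v_1$ outside $B$. Then $\hat v$ is a uniform limit on $K$ of functions $v\in C^\infty(\R^n)$ with $F[v]<0$ on $K$.
\end{prop}

\begin{proof}
The hypotheses are preserved if we add to $v_2$ a polynomial of degree at most $2n$ with small coefficients. By Proposition \ref{generic} we may therefore assume that, with $g:=v_2-v_1$, the compact set $Z:=\{g=0\}\cap K\cap B$ is thin.

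Let $m$ be a smooth convex function with $m(s)=s^+$ for $|s|\ge1$. For small $\eta>0$, define
\[
w_\eta:=v_1+\eta\,m(g/\eta)\ \mbox{ on }B,\qquad w_\eta:=v_1\ \mbox{ outside }B.
\]
Since $g<-\eta$ near $K\cap\pa B$, the function $w_\eta$ is smooth near $K$, and $|w_\eta-\hat v|\le\eta$. On $K\cap B$, with $\kappa:=m'(g/\eta)\in[0,1]$,
\[
Dw_\eta=(1-\kappa)Dv_1+\kappa Dv_2,\qquad\pa_{xx}w_\eta\ge(1-\kappa)\pa_{xx}v_1+\kappa\,\pa_{xx}v_2.
\]
Hence there is $R$, independent of $\eta$, such that
\begin{equation}\label{bounds}
|w_\eta|+|Dw_\eta|\le R,\qquad\pa_{xx}w_\eta\ge-RI\qquad\mbox{on }K.
\end{equation}

By the continuity of $F$ and its monotonicity in $\g$, for all small $\d\in(0,1)$ and every $\f$ satisfying \eqref{small} we have
\begin{equation}\label{robust}
F[v_1+\f]<0\mbox{ on }K,\qquad F[v_2+\f]<0\mbox{ on }K\cap B.
\end{equation}
Fix such a $\d$ and define
\[
\cW:=\{(\th,\g):\ F(\th,y,p,\g-RI)<0\mbox{ whenever }|y|+|p|\le R+1\}.
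\]
As $(y,p)$ ranges over a compact set, $\cW$ is open and satisfies (i) and (ii) of Lemma \ref{crease}. Let $\f$ be given by that lemma. It does not depend on $\eta$. The open set $U:=\{\th:(\th,\pa_{xx}\f(\th))\in\cW\}$ contains $Z$, so for small $\eta$ it contains $\{|g|\le\eta\}\cap K\cap B$.

Set $v:=w_\eta+\f$. On $K\cap U$, the bounds \eqref{small} and \eqref{bounds} and the definition of $\cW$ give $F[v]<0$. Near a point of $K\setminus U$, either $v=v_1+\f$, or the point is in $B$ and $v=v_2+\f$. There $F[v]<0$ by \eqref{robust}. Finally $|v-\hat v|\le\eta+\d$ on $K$, and multiplication by a cutoff equal to $1$ near $K$ makes $v$ smooth on $\R^n$.
\end{proof}

\section{Smooth approximation}

\subsection{Approximation of subsolutions}

We can now prove our main result.

\begin{thm}\label{main}
Let Assumptions \ref{standard} and \ref{noise} hold, and let $h$ be real valued. Let $u:Q\to\R$ be an upper semicontinuous viscosity subsolution of $\min\{\cL u,u-h\}=0$ in an open set $Q\subset\R^n$. Let $K\subset Q$ be compact, let $\psi\in C(K)$ with $u<\psi$, and let $\e>0$. Then there is a polynomial $v$ such that
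\[
u<v<\psi\quad\mbox{and}\quad\min\{\cL v,\,v-h\}<\e\qquad\mbox{on }K.
\]
In particular, if $\cL u\le0$ in $Q$ and $u$ is bounded from below on $K$, we can achieve $\cL v<\e$ on $K$.
\end{thm}

\begin{proof}
The last statement follows by taking for $h$ a constant less than $\inf_Ku-\e$. For the first one, let $F$ be as in \eqref{F} and define
\[
\cD:=\{v\in C^\infty(\R^n):\ F[v]<0\mbox{ and }v<\psi\mbox{ on }K\},\qquad w:=\sup_{v\in\cD}v\quad\mbox{on }K.
\]
The set $\cD$ contains all sufficiently negative constants. Hence $w$ is bounded and lower semicontinuous.

\smallskip
{\it Step 1: if $\phi$ is upper semicontinuous on a compact set $K'\subset K$ and $\phi<w$ on $K'$, then $\phi<v$ on $K'$ for some $v\in\cD$.}
By compactness there are $v_1,\dots,v_k\in\cD$ such that $\max_iv_i-\phi$ has a positive lower bound on $K'$. We apply Proposition \ref{glue} repeatedly, with a ball containing $K$ in its interior. This shows that $\max_iv_i$ is a uniform limit on $K$ of elements of $\cD$, and the claim follows.

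\smallskip
{\it Step 2: if $\th_0\in K$, $w(\th_0)<\psi(\th_0)$ and $(p,M)\in\overline J{}^{2,-}_Kw(\th_0)$, then}
\begin{equation}\label{super}
F(\th_0,w(\th_0),p,\g)\ge0,\qquad\mbox{\it where $\g$ is the spatial block of $M$.}
\end{equation}
By continuity it is enough to treat $(p,M)\in J^{2,-}_Kw(\th_0)$. Assume that \eqref{super} fails. Let $B$ be the closed ball of center $\th_0$ and radius $r$, and set
\[
v_2(\th):=w(\th_0)+p\cdot(\th-\th_0)+\tfrac12(\th-\th_0)^*M(\th-\th_0)-2\kappa|\th-\th_0|^2+\tfrac12\kappa r^2.
\]
If we choose first $\kappa>0$ and then $r>0$ small enough, we have $F[v_2]<0$ and $v_2<\psi$ on $K\cap B$, and $v_2\le w-\frac12\kappa r^2$ on $K\cap\pa B$. Step 1 gives $v_1\in\cD$ with $v_2<v_1$ on $K\cap\pa B$. Since $v_2(\th_0)>w(\th_0)$, Proposition \ref{glue} produces $v\in\cD$ with $v(\th_0)>w(\th_0)$, which is impossible.

Notice that \eqref{super} includes the boundary points of $K$, as in problems with state constraints. For this reason the next step needs no boundary condition.

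\smallskip
{\it Step 3: $u<w$ on $K$.}
Assume that $\mu:=\max_K(u-w)\ge0$. Let $K_1\subset Q$ be a compact neighborhood of $K$. For $\lambda\ge1$, and $\eta=\eta(\lambda)\in(0,1]$ to be chosen below, let $(\th,\th')\in K_1\times K$ maximize
\[
u(\th)-w(\th')-\Pi,\qquad\Pi:=\frac\lambda2\big(|x-x'|^2+\eta^{-2}|t-t'|^2\big).
\]
At this point $\mu+\Pi\le u(\th)-w(\th')\le C$, with $C$ independent of $\lambda$ and $\eta$. Along a sequence $\lambda\to\infty$, both $\th$ and $\th'$ converge to some $\hat\th\in K$. Semicontinuity gives $\mu+\limsup\Pi\le(u-w)(\hat\th)\le\mu$, so $\Pi\to0$. Moreover $y:=w(\th')\le u(\th)$, hence $\limsup y\le u(\hat\th)<\psi(\hat\th)$. For large $\lambda$, therefore, $\th$ and $(t,x')$ are interior to $K_1$, and $w(\th')<\psi(\th')$.

We apply Lemma \ref{sums} in the variables $(t/\eta,x)$. In the original variables we obtain elements of $\overline J{}^{2,+}_{K_1}u(\th)$ and $\overline J{}^{2,-}_Kw(\th')$ with the same first order part $(p_0,z)$, where $z=\lambda(x-x')$. Their spatial blocks $\g,\g'$ satisfy \eqref{matrix}. By Step 2,
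\[
y\ge h(\th')+\e\qquad\mbox{and}\qquad-p_0-G(\th',y,z,\g')\ge\e.
\]
The first inequality gives $u(\th)\ge y>h(\th)$ for large $\lambda$. The subsolution property then yields $-p_0-G(\th,u(\th),z,\g)\le0$. Using Assumption \ref{standard}, we get
\begin{align*}
\e&\le G(t,x,y,z,\g)-G(t',x',y,z,\g')\\
&\le\rho\big(\lambda|x-x'|^2+|x-x'|\big)+G(t,x',y,z,\g')-G(t',x',y,z,\g').
\end{align*}
For fixed $\lambda$, the arguments of $G$ stay in a compact set independent of $\eta$, and $|t-t'|\le\sqrt{2C}\,\eta$. We can thus choose $\eta(\lambda)$ from the start so that the last difference is at most $\e/2$. Letting $\lambda\to\infty$ gives $\e\le\e/2$, a contradiction.

\smallskip
By Steps 3 and 1 there is $v\in\cD$ with $u<v$ on $K$. All the required inequalities are strict, so they persist when $v$ is replaced by a polynomial which is close to it in $C^2$ on a ball containing $K$.
\end{proof}

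\begin{rem}\label{elliptic}
The time derivative played no role, except that it canceled in Step 3. If the variable $t$ is deleted throughout, with $n=d$, the same proof gives Theorem \ref{main} for the elliptic operator $\cL v=-G(x,v,Dv,D^2v)$.
\end{rem}

\subsection{Equality of the classical envelopes}

Fix $t_0<T$ and an open set $O\subset\R^d$. To reach the lateral boundary of the cylinder we use the following condition, in which $c_0,L_0$ are positive constants:
\begin{equation}\label{lateral}
O\mbox{ is convex, and }\ G(\th,y,z+z',\g+\g')-G(\th,y,z,\g)\ge c_0\tr\g'-L_0|z'|\ \mbox{ for }\g'\ge0.
\end{equation}

\begin{thm}\label{sandwich}
Let Assumptions \ref{standard} and \ref{noise} hold. Let $u\in C((t_0,T]\times\overline O)$ be a viscosity solution of \eqref{obstacle} in $(t_0,T)\times O$, and let $K\subset(t_0,T]\times O$ be compact. Then for every $\e>0$ there are polynomials $\underline v,\overline v$ such that, on $K$,
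\[
u-\e<\underline v<u<\overline v<u+\e,\qquad\cL\underline v<0\mbox{ where }\underline v\ge h,\qquad\cL\overline v>0\mbox{ where }\overline v\le H.
\]
Under \eqref{lateral}, the same holds for every compact $K\subset(t_0,T]\times\overline O$.
\end{thm}

Thus $\underline v$ and $\overline v$ are a strict classical subsolution and a strict classical supersolution of \eqref{obstacle} on $K$.

\begin{proof}
The generator $-G(\th,-y,-z,-\g)$ satisfies the same assumptions as $G$, so it is enough to construct $\underline v$. If $h\equiv-\infty$, we replace it by a constant less than $\min_Ku-\e$. Set $\e':=\e/4$ and $Q_0:=(t_0,T)\times O$. Let $K_1\subset\{t>t_0\}$ be a compact neighborhood of $K$ in $\R^n$, contained in $\R\times O$ in the first case.

We first extend the subsolution across $\Gamma:=K_1\cap\pa Q_0$. For $\th_1=(t_1,x_1)\in\Gamma$, choose $A$ so large that
\[
\phi_0(\th):=u(\th_1)-2\e'-A|\th-\th_1|^2\le u(\th)-\e'\qquad\mbox{on }K_1\cap\overline{Q_0}.
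\]
If $t_1=T$, set $\phi:=\phi_0-M(T-t)$. Then $\cL\phi\le\cL\phi_0-M$ on $\overline{Q_0}$. Otherwise $x_1\in\pa O$ and \eqref{lateral} holds. We take a unit vector $e$ with $e\cdot(x-x_1)\ge0$ on $O$, fix $\kappa>L_0/c_0$, and set
\[
\phi:=\phi_0-M(1-E),\qquad E:=\exp(-\kappa\,e\cdot(x-x_1)).
\]
Then $\cL\phi\le\cL\phi_0-ME(c_0\kappa^2-L_0\kappa)$ on $\overline{Q_0}$. In both cases, for large $M$ we have $\cL\phi<0$ and $\phi\le u-\e'$ on $K_1\cap\overline{Q_0}$, and $\phi(\th_1)=u(\th_1)-2\e'$.

By compactness, the maximum $\hat\phi$ of finitely many of these functions exceeds $u-3\e'$ on $\Gamma$. Define $\tilde u:=\max\{u-3\e',\hat\phi\}$ on $K_1\cap\overline{Q_0}$ and $\tilde u:=\hat\phi$ on the rest of $K_1$; if $\Gamma$ is empty, take $\tilde u:=u-3\e'$. In a neighborhood of $K$, the function $\tilde u$ is a continuous subsolution of $\min\{\cL\tilde u,\tilde u-h\}=0$. Also $u-3\e'\le\tilde u\le u-\e'$ on $K$.

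For $\d>0$, Theorem \ref{main} gives a polynomial $v$ with $\tilde u<v<\tilde u+\d$ and $\min\{\cL v,v-h\}<\d$ on $K$. Set $\underline v:=v-\d(1+T-t)$. On $K$ we have $\underline v\le v-\d$ and $\cL\underline v\le\cL v-\d$, hence $\min\{\cL\underline v,\underline v-h\}<0$. For small $\d$ we also have $u-\e<\underline v<u$.
\end{proof}

\begin{rem}
The path-frozen equations of \cite{ETZ2} are posed on cylinders over balls. Their generators are independent of $x$, continuous in $t$, Lipschitz in $(y,z,\g)$ and uniformly elliptic. After the usual change of unknown $u\mapsto e^{\lambda t}u$, they satisfy Assumptions \ref{standard} and \ref{noise}, with $q=|\z|^2$, as well as \eqref{lateral}. We extend the generator and the continuous boundary data as constants in time before the initial time. Perron's method, with the barriers $\phi$ above, gives a continuous solution, and Theorem \ref{sandwich} applies on the whole closed cylinder. So the approximation by classical semisolutions which is assumed in \cite{ETZ2} is automatic, in every dimension and without convexity.
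\end{rem}

Assumption \ref{noise} can always be enforced at the cost of one more variable. The next statement includes first order equations.

\begin{cor}\label{dummy}
Let $G$ satisfy only Assumption \ref{standard}, and let $u$ and $K\subset(t_0,T]\times O$ be as in Theorem \ref{sandwich}. For every $R>0$, the conclusion of that theorem holds on $K\times[-R,R]$, with polynomials in $(t,x,x_{d+1})$ and with $\cL-\frac12\pa^2_{x_{d+1}}$ in place of $\cL$.
\end{cor}

\begin{proof}
The new generator satisfies Assumption \ref{standard}, and Assumption \ref{noise} with $q=\z_{d+1}$. View $u$ as a function independent of $x_{d+1}$. A test function touching it from above has $\pa^2_{x_{d+1}}\ge0$ at the contact point, and one touching it from below has $\pa^2_{x_{d+1}}\le0$. Hence $u$ solves the new equation.
\end{proof}

\section{Markov strategies}

We take $G$ as in Example \ref{isaacs} and assume the Isaacs condition, namely that the maximum and the minimum in \eqref{hamiltonian} can be exchanged. Let $T>0$. The final condition $\xi:\R^d\to\R$ and the obstacles, when present, are uniformly continuous, with $h(T,\cdot)\le\xi\le H(T,\cdot)$. By comparison and Perron's method \cite{CIL}, equation \eqref{obstacle} has a continuous solution $u$ on $(-1,T]\times\R^d$ with linear growth and $u(T,\cdot)=\xi$.

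A \emph{play} starting at $(t,x)$ is a triple $(X,\a,\b)$ of progressively measurable processes on $[t,T]$, defined on some filtered probability space, with values in $\R^d\times\dbA\times\dbB$. We require that $X$ is continuous, that $X_t=x$, and that $X-\int_t^\cdot b(s,X_s,\a_s,\b_s)ds$ is a martingale with quadratic variation $\int_t^\cdot a(s,X_s,\a_s,\b_s)ds$. If the maximizer stops at $\tau$ and the minimizer at $\tau'$, two stopping times with values in $[t,T]$, the payoff is
\begin{align*}
J:=\dbE\Big[\int_t^{\tau\wedge\tau'}f(s,X_s,\a_s,\b_s)ds&+h(\tau,X_\tau)\1_{\{\tau\le\tau',\,\tau<T\}}\\
&+H(\tau',X_{\tau'})\1_{\{\tau'<\tau\}}+\xi(X_T)\1_{\{\tau=\tau'=T\}}\Big].
\end{align*}
A player whose obstacle is absent does not stop before $T$.

A \emph{Markov strategy} of the maximizer consists of a Borel feedback $\hat\a:\R^n\to\dbA$ and a closed set $S\subset\R^n$. A play follows it if $\a_s=\hat\a(s,X_s)$ and $\tau=\inf\{s\ge t:(s,X_s)\in S\}\wedge T$. The strategy is \emph{$\e$-optimal on} $K_0\subset[0,T]\times\R^d$ if
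\[
J\ge u(t,x)-\e
\]
for every $(t,x)\in K_0$ and every play starting there which follows it, whatever $\b$ and $\tau'$ are. The definitions for the minimizer are symmetric. Given a symbol $q$, we say that a Borel feedback is \emph{regular} if it is continuous outside a closed thin set.

\begin{thm}\label{game}
Assume \eqref{kernels}. Let $K_0\subset[0,T]\times\R^d$ be compact and $\e>0$.

(i) For every pair of regular feedbacks and every starting point, there is a play which follows both.

(ii) Each player has a Markov strategy which is $\e$-optimal on $K_0$, and whose feedback is regular and takes finitely many values.

(iii) Assume moreover that
\begin{equation}\label{convex}
\dbA\mbox{ is a convex subset of a Euclidean space, $a,b$ are affine in $\a$, and $f$ is concave in $\a$}.
\end{equation}
Then the feedback of the maximizer can instead be chosen $C^\infty$ and constant outside a compact set. The symmetric statement holds for the minimizer.
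\end{thm}

By (i) and (ii), the game in which both players are restricted to Markov strategies with regular feedbacks has the value $u$. We do not claim that the play in (i) is unique in law; the value is the same whichever play is selected. Part (iii) applies in particular to mixed actions in a game with finitely many pure actions.

\begin{proof}
Part (i) is proved in Appendix B. By symmetry, we prove (ii) and (iii) for the maximizer, and we may assume $\e\le1$. Take $R$ large, let $K:=[0,T]\times\{|x|\le R\}\supset K_0$, and let $v:=\underline v$ be given by Theorem \ref{sandwich}. Set $S:=\{v\le h\}$ and
\[
\Lambda(\th,\a):=\pa_tv(\th)+\min_{\b\in\dbB}\Big[\frac12a(\th,\a,\b):\pa_{xx}v(\th)+b(\th,\a,\b)\cdot\pa_xv(\th)+f(\th,\a,\b)\Big].
\]
The function $\Lambda$ is continuous, and $\max_\a\Lambda(\cdot,\a)>0$ on the compact set $K':=K\cap\{v\ge h\}$. So we can cover $K'$ by finitely many open balls $B(\th_i,r_i)$ such that $\Lambda(\cdot,\a_i)>0$ on $B(\th_i,3r_i)$ for some $\a_i\in\dbA$. Fix also $\a_0\in\dbA$.

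For (ii), Proposition \ref{generic} gives polynomials $P_i$ with $|P_i|<r_i^2$ on $B(\th_i,3r_i)$ such that $g_i:=|\th-\th_i|^2-4r_i^2+P_i$ has a thin zero set. The set $D_i:=\{g_i<0\}\cap B(\th_i,3r_i)$ contains $B(\th_i,r_i)$, and $\pa D_i\subset\{g_i=0\}$. Define $\hat\a:=\a_i$ on $D_i\setminus\bigcup_{j<i}D_j$, and $\hat\a:=\a_0$ elsewhere. This feedback is locally constant outside the closed thin set $\bigcup_i\pa D_i$.

For (iii), take smooth functions $\chi_i\ge0$ supported in $B(\th_i,3r_i)$, with $\sum\chi_i\le1$ everywhere and $\sum\chi_i=1$ on $K'$. Set $\hat\a:=\sum\chi_i\a_i+(1-\sum\chi_i)\a_0$, and notice that $\Lambda(\th,\cdot)$ is concave under \eqref{convex}.

In both cases $\Lambda(\th,\hat\a(\th))>0$ on $K'$. Consider a play from $(t,x)\in K_0$ which follows $(\hat\a,S)$. Let $\tau_R$ be the first time at which $|X|\ge R$, and let $\nu:=\tau\wedge\tau'\wedge\tau_R$. Before $\nu$ the point $(s,X_s)$ is in $K'$, so It\^o's formula gives
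\[
u(t,x)-\e<v(t,x)\le\dbE\Big[\int_t^\nu f(s,X_s,\a_s,\b_s)ds+v(\nu,X_\nu)\Big].
\]
We have $v\le h$ on $S$, and $v<u\le H$ on $K$, with $u(T,\cdot)=\xi$. Hence, on $\{\nu=\tau\wedge\tau'\}$, the random variable above is at most the one defining $J$. On the complement $\sup_s|X_s|\ge R$, and the two differ by at most $C(1+\sup_s|X_s|)$, because $|v-u|\le1$ on $K$. The coefficients are bounded, so $\dbE[\sup_s|X_s|^2]\le C$. We obtain $J\ge u(t,x)-\e-C/R$, with $C$ independent of $R$ and of the play. It remains to take $R$ large and to replace $\e$ by $\e/2$.
\end{proof}

\begin{rem}
As in Corollary \ref{dummy}, every game satisfies \eqref{kernels} once an uncontrolled one dimensional Brownian motion $W$, orthogonal to the other noises, is added to the state. So under \eqref{convex}, even in a deterministic game, smooth feedbacks $\hat\a(t,X_t,W_t)$ are nearly optimal uniformly on compact sets, although $W$ enters neither the dynamics of $X$ nor the payoff.
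\end{rem}

\section{Sharpness}

Let $\Sigma\subset\dbS^d$ be a nonempty compact convex set of nonnegative matrices, and define
\[
\cN(\Sigma):=\bigcup_{a\in\Sigma}\ker a.
\]
A generator is \emph{of class $\Sigma$} if it satisfies Assumption \ref{standard} and
\begin{equation}\label{class}
G(\th,y,z,\g+\g')-G(\th,y,z,\g)\ge\frac12\min_{a\in\Sigma}a:\g'\qquad\mbox{for all }\g'\in\dbS^d.
\end{equation}
A game as in section 6 is of class $\Sigma$ if $a$ takes its values in $\Sigma$. Its generator is then of class $\Sigma$.

\begin{thm}\label{sharp}
If $\Sigma$ is semialgebraic, the following statements are equivalent.

(i) $\cN(\Sigma)$ has empty interior.

(ii) The conclusion of Theorem \ref{sandwich}, for compact sets $K\subset(t_0,T]\times O$, holds for every generator of class $\Sigma$.

(iii) In every game of class $\Sigma$ satisfying \eqref{convex}, for every compact $K_0$ and every $\e>0$, the maximizer has a Markov strategy with Lipschitz feedback which is $\e$-optimal on $K_0$.

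\noindent The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) hold also when $\Sigma$ is not semialgebraic.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By the Tarski--Seidenberg theorem $\cN(\Sigma)$ is semialgebraic. A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial $q$, see \cite[Chapter 2]{BCR}. If $q(\z)\ne0$, then $\min_{a\in\Sigma}\z^*a\z>0$. So \eqref{class}, applied with $\g'=s\z\z^*$ at $\g$ and at $\g-s\z\z^*$, gives Assumption \ref{noise}.

(ii)$\Rightarrow$(iii). The proof of Theorem \ref{game}(iii) uses \eqref{kernels} only through Theorem \ref{sandwich}.

(iii)$\Rightarrow$(i). This follows from Proposition \ref{trap} below.
\end{proof}

Assume now that the cone $\cN(\Sigma)$ has nonempty interior. Write $x=(x',x_d)$. After an orthogonal change of coordinates, there is $c>0$ such that
\begin{equation}\label{cone}
(-p,1)\in\cN(\Sigma)\qquad\mbox{for all }p\in\R^{d-1}\mbox{ with }|p|\le c.
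\end{equation}
We consider the game without obstacles given by
\[
dX_s=(\b_s,\a_s)ds+a_s^{1/2}dW_s,\qquad J=\dbE|X^d_T|.
\]
The maximizer chooses $\a\in[-1,1]$. The minimizer chooses $a\in\Sigma$ and $\b\in\R^{d-1}$ with $|\b|\le2/c$. This game is of class $\Sigma$, it satisfies \eqref{convex} and the Isaacs condition, and
\[
G(z,\g)=|z_d|-\frac2c|z'|+\frac12\min_{a\in\Sigma}a:\g.
\]
Its solution is $u(t,x)=|x_d|+T-t$. Indeed, $u$ is a classical solution where $x_d\ne0$, and no test function touches it from above where $x_d=0$. If $\phi$ touches it from below there, then $\pa_t\phi=-1$, $\pa_{x'}\phi=0$, $|\pa_{x_d}\phi|\le1$ and $\pa_{x'x'}\phi\le0$. Using a matrix $a\in\Sigma$ which annihilates $(0,1)$, we get $\cL\phi\ge0$.

\begin{prop}\label{trap}
For every Lipschitz feedback $\hat\a$ and every $\d>0$, there is a play which follows $\hat\a$, starts at time $0$ from a point $(0,x_d)$ with $|x_d|\le T$, and satisfies $\dbE|X_T^d|\le\d$. Hence no Lipschitz feedback is $\e$-optimal on this segment for $\e<T$.
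\end{prop}

\begin{proof}
If $d=1$, then $0\in\Sigma$, and it suffices to solve $\dot X=\hat\a(s,X)$ backward from $X_T=0$. Let $d\ge2$. We construct a moving graph which equals $\{x_d=0\}$ at time $T$ and near which the minimizer can keep the state. Fix $\eta\in(0,1)$ and $L>2$. The constants $C$ below do not depend on them.

\smallskip
{\it Step 1: the coefficients.}
Take a finite $\eta$-net $(p_i)$ of $\{|p|\le c\}$ and, by \eqref{cone}, matrices $a_i\in\Sigma$ which annihilate $(-p_i,1)$. Combining them with a partition of unity, we obtain a smooth map $\bar a:\R^{d-1}\to\Sigma$, constant outside a compact set, such that $|\bar a(p)(-p,1)|\le C\eta$ for $|p|\le c$. Let $\pi x:=x'$ and $E_px':=(x',p\cdot x')$, and define
\[
A(p):=\pi\bar a(p)\pi^*+\eta I,\qquad\tilde a(p):=E_pA(p)E_p^*.
\]
The bound on $\bar a(p)(-p,1)$ determines the last row and column of $\bar a(p)$ from the block $\pi\bar a(p)\pi^*$ up to $C\eta$. This gives $|\tilde a(p)-\bar a(p)|\le C\eta$, and therefore
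\begin{equation}\label{roots}
|\tilde a(p)^{1/2}-\bar a(p)^{1/2}|\le C\sqrt\eta\qquad\mbox{for }|p|\le c.
\end{equation}
Let $\tilde\a:\R^n\to[-1,1]$ be smooth with bounded derivatives, equal to $0$ for $|x'|\ge L-\frac12$, and such that $|\tilde\a-\hat\a|\le\eta$ for $|x'|\le L-1$. Let $\kappa:\R^{d-1}\to[0,1]$ be smooth, equal to $0$ for $|p|\le c/2$ and to $1$ for $|p|\ge c$.

\smallskip
{\it Step 2: the graph.}
Write $\nabla$ for the gradient in $x'$, and consider
\begin{equation}\label{graph}
\pa_t\psi+\frac12A(\nabla\psi):\nabla^2\psi=\big(1-\kappa(\nabla\psi)\big)\,\tilde\a(t,x',\psi),\qquad0\le t<T,\ |x'|<L,
\end{equation}
with $\psi=0$ for $t=T$ and for $|x'|=L$. This quasilinear equation is uniformly parabolic and has smooth bounded coefficients. For large gradients, $A$ is constant and the right hand side vanishes. The compatibility condition holds at the corner, since $\tilde\a=0$ there. Such a problem has a solution which is $C^{1,2}$ on the closed cylinder \cite[Chapter VI, Theorem 4.1]{LSU}. The maximum principle gives $|\psi|\le T-t$.

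We claim that $|\nabla\psi|\le c$. Let $e$ be a unit vector and $\d'>0$. Suppose that $\psi-c(L-e\cdot x')-\d'(T-t)$ has a positive maximum. At that point $t<T$, $|x'|<L$, $|\nabla\psi|=c$, $\nabla^2\psi\le0$ and $\pa_t\psi\le-\d'$, which contradicts \eqref{graph}. The same argument applies to $-\psi$, so $|\psi|\le c(L-|x'|)$. Next suppose that
\[
\psi(t,x')-\psi(t,y')-c|x'-y'|-\d'(T-t)
\]
has a positive maximum. Then $t<T$ and $x'\ne y'$, and both points are interior by the previous bound. The gradients of $\psi$ at the two points are equal and have norm $c$. Translating both points gives $\nabla^2\psi(t,x')\le\nabla^2\psi(t,y')$. By \eqref{graph}, $\pa_t\psi(t,x')-\pa_t\psi(t,y')\ge0$, whereas maximality requires this difference to be at most $-\d'$. The claim follows.

\smallskip
{\it Step 3: the play.}
On the cylinder, define
\[
p:=\nabla\psi,\qquad\b:=\tilde\a(t,x',\psi)\,\kappa(p)\,p/|p|^2.
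\]
Then $|\b|\le2/c$ and $\b\cdot p=\kappa(p)\tilde\a$. Extend $p$ and $\b$ continuously to all $x'$ by projecting on the ball. The equation
\[
dY_s=\b(s,Y_s)ds+\pi\,\tilde a(p(s,Y_s))^{1/2}dW_s,\qquad Y_0=0,
\]
with $W$ a $d$-dimensional Brownian motion, has bounded continuous coefficients and hence a weak solution. Its diffusion matrix is $A(p)$. Let $\nu:=\inf\{s:|Y_s|\ge L-1\}\wedge T$, and write $p_s,\b_s$ for the values of $p,\b$ at $(s,Y_s)$. The map $E_p\pi$ is the identity on the range of $\tilde a(p)$. So by It\^o's formula and \eqref{graph}, the process $\tilde X_s:=(Y_s,\psi(s,Y_s))$ satisfies
\[
d\tilde X_s=\big(\b_s,\tilde\a(s,\tilde X_s)\big)ds+\tilde a(p_s)^{1/2}dW_s\qquad\mbox{up to time }\nu.
\]
On the same space, let $X$ solve the Lipschitz equation
\[
dX_s=\big(\b_s,\hat\a(s,X_s)\big)ds+\bar a(p_s)^{1/2}dW_s,\qquad X_0=(0,\psi(0,0)).
\]
This defines a play which follows $\hat\a$. By \eqref{roots} and Gronwall's lemma, $\dbE|X_\nu-\tilde X_\nu|^2\le C\eta$. On $\{\nu=T\}$ we have $\tilde X^d_T=0$. Finally $\dbP(\nu<T)\le C/L^2$ and $\dbE|X_T|^2\le C$. Thus $\dbE|X_T^d|\le C(\sqrt\eta+1/L)$, which is less than $\d$ for suitable $\eta$ and $L$.
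\end{proof}

\begin{rem}
The criterion is not a matter of rank. It holds when $\Sigma$ is a single matrix of rank one, and for every polytope $\Sigma$ which does not contain $0$. It fails for $\Sigma=\{0\le a\le I,\ \tr a=d-1\}$, although all these matrices have rank at least $d-1$. Notice also that Theorem \ref{sharp} concerns a whole class of equations. A particular equation, for instance a linear one with constant coefficients, may have smooth approximations when (i) fails.
\end{rem}

\appendix
\section{Appendix A}

In this appendix we prove Proposition \ref{generic}. We regard $q$ as a polynomial in $\z\in\R^n$ which does not depend on the time component of $\z$. For a smooth function $p(\th,\z)$, we denote its Hamiltonian vector field by
\[
\cH_p:=D_\z p\cdot D_\th-D_\th p\cdot D_\z.
\]
The first step shows that a generic function has finite order of vanishing along the projections of certain Hamiltonian curves. The second is a pointwise form of the classical fact that the functions vanishing on a conormal bundle are stable under Poisson brackets. It is close in spirit to Kohn's algorithm for subelliptic multipliers \cite{Ko}.

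\smallskip
{\it Step 1: choice of the polynomial.}
Let $p$ be $q$ or one of its finitely many nonzero partial derivatives in $\z$, of any order, and let $U_p:=\{(\th,\z)\in\R^{2n}:D_\z p(\th,\z)\ne0\}$. Let $\mathcal P$ be the space of polynomials in $\th$ of degree at most $2n$. Define $\Phi_p:U_p\times\mathcal P\to\R^{2n+1}$ by
\[
\Phi_p(\th,\z,P):=\big(\cH_p^k(g+P)(\th,\z)\big)_{0\le k\le2n}.
\]
This map is smooth, and affine in $P$. If $(\th_s,\z_s)$ is the integral curve of $\cH_p$ issued from $(\th,\z)$, then $\cH_p^kP(\th,\z)$ is the $k$-th derivative of $s\mapsto P(\th_s)$ at $0$. With $e:=D_\z p(\th,\z)\ne0$, the polynomials $P_j(\th'):=(e\cdot(\th'-\th))^j$, $0\le j\le2n$, satisfy
\[
P_j(\th_s)=|e|^{2j}s^j+O(s^{j+1}).
\]
Hence the derivative of $\Phi_p$ with respect to $P$ is onto. It follows that $\Phi_p^{-1}(0)$ is a submanifold of dimension $2n+\dim\mathcal P-(2n+1)=\dim\mathcal P-1$, and its projection to $\mathcal P$ is Lebesgue null. We take $P$ outside the union of these finitely many null sets and write $g$ for $g+P$. Then, for each $p$ as above,
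\begin{equation}\label{finite}
\mbox{at every point of $U_p$, one of the functions $\cH_p^kg$, $0\le k\le2n$, does not vanish.}
\end{equation}

\smallskip
{\it Step 2: stability under brackets.}
Let $\cR$ be the algebra over $\mathbb Q$ generated by $1$, $g$, the coefficients of $q$, and all their partial derivatives. It is countable and stable under differentiation. Fix $\th_0$ with $g(\th_0)=0$, and define
\[
\cI:=\{f\in\cR:f(\th_0)=0\},\qquad V:=\overline{\{Df(\th_0):f\in\cI\}}\subset\R^n.
\]
As the closure of a vector space over $\mathbb Q$, the set $V$ is a linear subspace. Let $\cJ$ be the set of polynomials $p$ in $\z$, with coefficients in $\cR$, such that $p(\th_0,\cdot)$ vanishes on $V$. We claim that
\begin{equation}\label{bracket}
p,p'\in\cJ\quad\Longrightarrow\quad\cH_pp'\in\cJ.
\end{equation}
Let $f\in\cI$. The function $\th\mapsto p(\th,Df(\th))$ belongs to $\cI$, so its gradient at $\th_0$ belongs to $V$. Evaluating everything at $\th_0$ and $\z=Df(\th_0)$, this reads
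\[
D_\th p+D^2f\,D_\z p\in V.
\]
Since $p'(\th_0,\cdot)$ vanishes on $V$, the vector $D_\z p'$ is orthogonal to $V$. Therefore
\[
D_\z p'\cdot D_\th p+D_\z p'\cdot D^2f\,D_\z p=0.
\]
We exchange $p$ and $p'$ and subtract. As $D^2f$ is symmetric, we get $\cH_pp'(\th_0,Df(\th_0))=0$. The vectors $Df(\th_0)$ are dense in $V$, which proves \eqref{bracket}.

\smallskip
{\it Step 3: conclusion.}
Suppose that $q\in\cJ$. Since $q(\th_0,\cdot)$ is a nonzero polynomial, one of its derivatives is a nonzero constant. So some derivative of $q$ in $\z$ is not in $\cJ$, and we take one of minimal order. It has the form $\pa_{\z_i}p$, where $p$ is one of the functions of Step 1 and $p\in\cJ$. There is then $\z\in V$ with $(\th_0,\z)\in U_p$. On the other hand $g\in\cJ$, so by \eqref{bracket} all the functions $\cH_p^kg$ vanish at $(\th_0,\z)$. This contradicts \eqref{finite}.

Thus $q\notin\cJ$, and by density there is $f\in\cI$ with $q(\th_0,Df(\th_0))\ne0$. We have shown that every zero of $g$ belongs to one of the countably many sets \eqref{piece} with $f\in\cR$. \qed

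\section{Appendix B}

In this appendix we prove Theorem \ref{game}(i). Let $\hat\a,\hat\b$ be regular feedbacks, and define $\hat a(\th):=a(\th,\hat\a(\th),\hat\b(\th))$ and similarly $\hat b$. These functions are bounded, Borel, and continuous outside a closed thin set $N$. Let $a_k,b_k$ be their convolutions with a smooth probability density supported in the ball of radius $1/k$ of $\R^n$. Martingale problems with bounded continuous coefficients have solutions \cite[Theorem 6.1.7]{SV}. Let $\dbP_k$ be a solution for $(a_k,b_k)$ starting at $(t,x)$, on the canonical space $C([t,T],\R^d)$. The coefficients are uniformly bounded, so along a subsequence $\dbP_k$ converges weakly to some $\dbP$.

\smallskip
{\it Step 1: under $\dbP$ the state spends no time in $N$.}
Let $Z\subset N$ be compact and $\d>0$. By \eqref{kernels}, Lemma \ref{crease} applies with
\[
\cW:=\Big\{(\th,\g):\ \min_{\a,\b}a(\th,\a,\b):\g>2\Big\},
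\]
and gives a function $\f$. By compactness, there are an open set $U\supset Z$ and $r>0$ such that $a(\th',\a,\b):\pa_{xx}\f(\th)\ge2$ for $\th\in U$, $|\th'-\th|\le r$ and all $\a,\b$. For $k\ge1/r$, this and \eqref{small} give
\[
\pa_t\f+\frac12a_k:\pa_{xx}\f+b_k\cdot\pa_x\f\ge\1_U-C\d\qquad\mbox{on }\R^n,
\]
where $C$ depends only on the bounds of $a$ and $b$. It\^o's formula yields
\[
\dbE^{\dbP_k}\Big[\int_t^T\1_U(s,X_s)ds\Big]\le(2+CT)\d.
\]
The integral is a lower semicontinuous function of the path, so the same bound holds under $\dbP$. Letting $\d\to0$ and exhausting $N$ by compact sets, we obtain $\int_t^T\1_N(s,X_s)ds=0$, $\dbP$-a.s.

\smallskip
{\it Step 2: passage to the limit.}
If $\th_k\to\th\notin N$, then $(a_k,b_k)(\th_k)\to(\hat a,\hat b)(\th)$. Let $\chi\in C_c^\infty(\R^d)$, and let $\omega^k\to\omega$ uniformly, where the path $\omega$ spends no time in $N$. By dominated convergence, for every $s\in[t,T]$,
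\[
\int_t^s\Big[\frac12a_k:\pa_{xx}\chi+b_k\cdot\pa_x\chi\Big](r,\omega^k_r)dr\longrightarrow\int_t^s\Big[\frac12\hat a:\pa_{xx}\chi+\hat b\cdot\pa_x\chi\Big](r,\omega_r)dr.
\]
These quantities are uniformly bounded. By Step 1 and Skorokhod's representation theorem, the martingale property passes to the limit. Thus $\dbP$ solves the martingale problem for $(\hat a,\hat b)$, and the canonical process, with $\a_s:=\hat\a(s,X_s)$ and $\b_s:=\hat\b(s,X_s)$, is the required play. \qed

\end{document}
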